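\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathbb}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\id}{id}

\title[Dense orbits and Lyapunov multipliers]
{Zariski dense orbits and Lyapunov multipliers of rational self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

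\begin{document}

\begin{abstract}
The Zariski dense orbit conjecture predicts that a dominant rational self-map
without non-constant invariant rational functions has a dense orbit.
For every separable self-map, we show that this holds after adjoining $\nu+1$
independent transcendental elements to the base field (one more over $\overline{\bb{F}}_p$),
where $\nu$ is the number of cohomological Lyapunov multipliers equal to $1$.
When $\nu=0$, we obtain a dense orbit over the base field itself,
unless that field lies in the algebraic closure of a global field.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $X$ be a variety of dimension $N\geq1$ over an algebraically closed field $k$,
and let $f\colon X\dashrightarrow X$ be a dominant rational map.
We call $f$ {\it separable} if the extension $k(X)/f^*k(X)$ is separable,
which is automatic in characteristic zero.
If the successive images under $f$ of the generic point of a subvariety $Y$ are all defined,
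the {\it orbit} of $Y$ is the union of the subvarieties $f^n(Y)$, $n\geq0$.
We say that $(X,f)$ has the {\it ZDO property} if either $f^*\varphi=\varphi$
for some non-constant $\varphi\in k(X)$,
or some point of $X(k)$ has a well-defined and Zariski dense orbit.

The following conjecture goes back to S.-W. Zhang, Medvedev--Scanlon
and Amerik--Bogomolov--Rovinsky.

\begin{conj}[{Zariski dense orbit conjecture (see \cite{MS}, \cite{ABR})}]\label{ZDO}
If $k$ has characteristic zero, then $(X,f)$ has the ZDO property.
\end{conj}

The difficulty lies in countable fields, over which countably many invariant subvarieties
might contain all the points of $X$.
In any characteristic, Xie asked for the least transcendence degree of an
algebraically closed extension $K/k$ such that $(X_K,f_K)$ has the ZDO property
\cite[Question 4.4]{Xp}. He showed that it is at most $N$ \cite[Proposition 1.7]{Xp}.

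We replace $N$ by a dynamical invariant.
Let $\lambda_0,\dots,\lambda_N$ be the dynamical degrees of $f$.
The ratios $\mu_i:=\lambda_i/\lambda_{i-1}$ are the
{\it cohomological Lyapunov multipliers} of $f$, and we put
$$\nu(f):=\#\{\,i : 1\leq i\leq N,\ \mu_i=1\,\}.$$

\begin{thm}\label{main1}
Assume that $f$ is separable and that $k$ is not algebraic over a finite field.
\begin{enumerate}
\item There is a subvariety $Y\subset X$ of dimension at most $\nu(f)+1$
whose orbit is well-defined and Zariski dense in $X$.
\item If $K/k$ is an algebraically closed extension with $\trdeg_kK\geq\nu(f)+1$,
then $(X_K,f_K)$ has the ZDO property.
\end{enumerate}
\end{thm}

For $k=\overline{\bb{F}}_p$, part (2) holds with $\nu(f)+2$,
as one sees by first passing to $\overline{\bb{F}_p(t)}$.

The maps with $\nu(f)=0$ are called {\it cohomologically hyperbolic}.
They include polarized endomorphisms, H\'enon maps, and all products of such maps.
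For them, over most fields, no extension is needed,
even if $f$ is not defined over any smaller algebraically closed field.

\begin{thm}\label{main2}
Assume that $f$ is separable and cohomologically hyperbolic,
and that one of the following holds:
\begin{itemize}
\item $k$ has characteristic zero and $k\neq\overline{\bb{Q}}$, or
\item $k$ has characteristic $p>0$ and $\trdeg_{\bb{F}_p}k\geq2$.
\end{itemize}
Then some point of $X(k)$ has a well-defined and Zariski dense orbit.
\end{thm}

Separability is needed in both theorems.
The Frobenius map of $\bb{P}^N$ has $\nu=0$, and it has no dense orbit over fields of
transcendence degree less than $N$ \cite[Example 1.8]{Xp}.
The bound in Theorem \ref{main1} (1) is within one of the best possible,
as the product of a cohomologically hyperbolic map with the identity of $\bb{P}^\nu$ shows.
We do not prove Conjecture \ref{ZDO} in full.
In particular, our method does not produce points with dense orbit over $\overline{\bb{Q}}$.

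\begin{rmk}\label{results}
The earlier results closest to ours are the following.
\begin{itemize}
\item (\cite{AC}, \cite{BGR}) The ZDO property holds when $k$ is uncountable.
\item (\cite{MS}, \cite{Xs}, \cite{GSc}) Conjecture \ref{ZDO} holds for endomorphisms of
$(\bb{P}^1)^N$, of smooth projective surfaces, and of abelian varieties.
\item (\cite{MW}, \cite{MX}) Over $\overline{\bb{Q}}$, it holds for certain cohomologically
hyperbolic maps, and for birational self-maps of threefolds with $\lambda_1>1$.
\item (\cite{ABR}) Over $\overline{\bb{Q}}$, it holds when $f$ has a smooth fixed point with
non-zero, multiplicatively independent multipliers.
\item (\cite{GS}, \cite{Xp}) In positive characteristic, Ghioca and Saleh proposed a version
which allows Frobenius quotients, and proved it for split semiabelian varieties.
For $k\neq\overline{\bb{F}}_p$, Xie proved the ZDO property for automorphisms of projective
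surfaces, and for endomorphisms of smooth projective varieties with
$\lambda_1>\max_{i\geq2}\lambda_i$.
\end{itemize}
\end{rmk}

\subsection*{Notation}
Varieties and subvarieties are integral.
Closed subsets carry their reduced structure.
A point of a scheme need not be closed, and $\kappa(y)$ is the residue field at $y$.
We write $\nu=\nu(f)$. From now on, $f$ is separable.

\subsection*{Outline of this paper}
We reduce $f$ to $\overline{\bb{F}}_p$, choose a maximal chain of periodic subvarieties there,
and link its members by a chain of curves. A smoothing of this reducible curve has a dense orbit,
because the closure of its orbit is forced to contain the members of the chain one after another.
Section \ref{degrees} bounds the dimension of the loci of periodic points of the reduction by $\nu$.
Section \ref{reduction} collects some reductions.
Section \ref{branches} contains the main step, Theorem \ref{key},
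and the resulting criterion for density.
The two main theorems are deduced in Sections \ref{pf1} and \ref{pf2}.

\section{Dynamical degrees and periodic points}\label{degrees}
In this section, we replace $X$ by a projective birational model $X\subset\bb{P}^d$,
with hyperplane class $L$. The dynamical degrees
$$\lambda_i:=\lim_{n\to\infty}\bigl(((f^n)^*L)^i\cdot L^{N-i}\bigr)^{1/n},$$
computed on the graph of $f^n$, exist and are birational invariants,
and $\mu_1\geq\dots\geq\mu_N>0$ (see \cite{Dang}, \cite{Truong}).
Let $\Gamma_n\subset X^3$ be the closure of the image of $(\id,f^n,f^{2n})$,
and let $L_0,L_1,L_2$ be the pullbacks of $L$ to $\Gamma_n$ by the three projections.

\begin{thm}[{\cite[Section 3]{Xr}}]\label{mixed}
For $a,b\geq0$ with $a+b\leq N$, we have
$$\lim_{n\to\infty}(L_2^a\cdot L_1^{N-a-b}\cdot L_0^b)^{1/n}=\lambda_a\lambda_{N-b}.$$
\end{thm}

We also use Siu's inequality \cite[Theorem 2.2.15]{Laz}, which holds in any characteristic:
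if $A$ and $A'$ are nef $\bb{Q}$-divisors on a projective variety of dimension $N$
and $(A^N)>N(A^{N-1}\cdot A')$, then $A-A'$ is big.

The next two lemmata follow Xie's method of recursive inequalities.
For $\nu=0$, they amount to the isolatedness of periodic points in \cite[Section 7]{Xr}.

\begin{lem}\label{big}
Assume that $\nu<N$. There are an integer $n\geq1$, rational numbers $q>1$ and $s>0$,
and a linear projection $\pi\colon X\dashrightarrow\bb{P}^\nu$ with the following property.
Let $\Gamma\subset X^3\times\bb{P}^\nu$ be the closure of the image of
$(\id,f^n,f^{2n},\pi\circ f^n)$, and let $M$ be the pullback of the hyperplane class of $\bb{P}^\nu$.
Then the following divisors on $\Gamma$ are big:
$$qL_0-2L_1+q^{-1}L_2,\qquad q^{-1}L_0-2L_1+qL_2,\qquad L_0-3qL_1+L_2+sM.$$
\end{lem}

\begin{proof}
For a rational number $c>0$, put $A_c:=c^nL_0+c^{-n}L_2$.
Let $\theta_1(c)\geq\dots\geq\theta_N(c)$ be the numbers $\max\{\mu_i/c,\,c/\mu_i\}$
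in decreasing order. Theorem \ref{mixed} gives
\begin{equation}\label{theta}
\lim_{n\to\infty}(A_c^j\cdot L_1^{N-j})^{1/n}
=\lambda_N\max_{a+b=j}\ \prod_{i\leq a}\frac{\mu_i}{c}\prod_{i>N-b}\frac{c}{\mu_i}
=\lambda_N\,\theta_1(c)\cdots\theta_j(c).
\end{equation}
We have $\theta_{N-\nu}(1)>1$. Choose $c$ with $1<c<\theta_{N-\nu}(1)$.
Then neither $c$ nor $c^{-1}$ is one of the $\mu_i$, so $\theta_N(c^{\pm1})>1$.
Put $q:=c^n$. For large $n$, \eqref{theta} and Siu's inequality show that
$A_c-2L_1$ and $A_{1/c}-2L_1$ are big. These are the first two divisors.
For large $n$, we also have
\begin{equation}\label{third}
(A_1^{N-\nu}\cdot L_1^\nu)>3q(N-\nu)(A_1^{N-\nu-1}\cdot L_1^{\nu+1}).
\end{equation}

Fix such an $n$, and define $\pi$ by $\nu+1$ general linear forms.
Their common zero locus in $\Gamma_n$ has dimension at most $N-\nu-1$,
and $L_1-M$ is represented by a divisor lying over this locus.
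Hence $M^\nu$ and $L_1^\nu$ have the same push-forward to $\Gamma_n$.
Since $M^{\nu+1}=0$, the expression
$$((A_1+sM)^N)-3qN((A_1+sM)^{N-1}\cdot L_1)$$
is a polynomial of degree at most $\nu$ in $s$. Its coefficient of $s^\nu$ is
$\binom{N}{\nu}$ times the difference of the two sides of \eqref{third}.
So the third divisor is big for large $s$.
\end{proof}

A {\it model} of $(X,f)$ consists of the following data:
\begin{itemize}
\item a subring $R\subset k$ which is the strict henselization, at a closed point,
of a scheme smooth over $\bb{Z}$ or over $\bb{F}_p$;
\item a smooth affine $R$-scheme $\cX$ with geometrically integral fibers,
an \'etale morphism $(x_1,\dots,x_N)\colon\cX\to\bb{A}^N_R$,
and an open immersion $\cX_k\hookrightarrow X$;
\item an affine open subset $U\subset\cX$ meeting every fiber,
and an \'etale $R$-morphism $U\to\cX$ which induces $f$ and is again denoted by $f$.
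\end{itemize}
The ring $R$ is regular and excellent \cite{Greco},
and its residue field is $\kappa=\overline{\bb{F}}_p$ for some prime $p$.
Let $U_r$ be the domain of the $r$-fold composite of $f\colon U\to\cX$.
Let $\Fix_r$ be the fixed locus of $f^r$ in $U_r\cap\cX_\kappa$.

\begin{lem}\label{model}
There is a model with $\dim\Fix_r\leq\nu$ for all $r\geq1$.
We can take $\dim R\geq1$ under the assumptions of Theorem \ref{main1},
and $\dim R\geq2$ under those of Theorem \ref{main2}.
Moreover, $\cX_k$ can be taken inside any given dense open subset of $X$.
\end{lem}

\begin{proof}
Since $f$ is generically \'etale, models are obtained by spreading out over a finitely generated
subring of $k$, localizing, and taking a strict henselization.
This subring may be enlarged, which gives the statement on $\dim R$.
It remains to bound $\dim\Fix_r$ when $\nu<N$.

Choose a non-zero section of a positive multiple of each divisor in Lemma \ref{big},
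and spread out $\Gamma$ and these sections as well.
Take $U$ so small that $(\id,f^n,f^{2n},\pi\circ f^n)$ is a morphism on $U$
along which the three sections vanish nowhere.

Suppose that $\dim\Fix_r>\nu$. Then some fiber of $\pi\circ f^n\colon\Fix_r\to\bb{P}^\nu_\kappa$
contains a curve. Let $C$ be its smooth projective model, and let $h_j$ be the degree of the
pullback of $\cO(1)$ by $f^{jn}\colon C\to\bb{P}^d_\kappa$.
The sequence $(h_j)$ is positive and periodic, and we extend it periodically to $j\in\bb{Z}$.
The generic point of $C$ has its orbit in $U$. Hence the three sections give
$$qh_{j-1}+q^{-1}h_{j+1}\geq2h_j,\qquad q^{-1}h_{j-1}+qh_{j+1}\geq2h_j,\qquad h_0+h_2\geq3qh_1,$$
where $j$ is arbitrary and the last inequality uses that $\pi\circ f^n$ is constant on $C$.
Thus $(q^{-j}h_j)$ is convex and tends to $0$ as $j\to\infty$, so it is non-increasing.
Likewise, $(q^jh_j)$ is convex and tends to $0$ as $j\to-\infty$, so it is non-decreasing.
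We get $h_2\leq qh_1$ and $h_0\leq qh_1$, which contradicts the last inequality.
\end{proof}

\section{Some reductions of the Zariski dense orbit conjecture}\label{reduction}
For the rest of the paper, we fix a model as in Lemma \ref{model}, with $\dim R\geq1$.
We are free to replace $(f,U)$ by $(f^r,U_r)$.
This preserves the bound of Lemma \ref{model},
and a point whose $f^r$-orbit is dense also has a dense $f$-orbit.

\begin{lem}\label{descent}
Let $\xi$ be a point of the generic fiber of $\cX$ whose orbit lies in $U$ and is dense in $\cX$.
Then $\cX_k$ has a subvariety of dimension $\trdeg_{\Frac R}\kappa(\xi)$
whose generic point has an orbit contained in $U_k$ and dense in $\cX_k$.
\end{lem}

\begin{proof}
Let $k_0\subset k$ be the algebraic closure of $\Frac R$, and choose $\xi_0\in\cX_{k_0}$ over $\xi$.
The morphism $\cX_{k_0}\to\cX_{\Frac R}$ is integral.
So the orbit closure of $\xi_0$ maps onto $\cX_{\Frac R}$, and has dimension $N$.
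The base change to $k$ of the closure of $\xi_0$ is the required subvariety.
\end{proof}

The next lemma is a form of the argument of \cite{AC} and \cite{BGR}.

\begin{lem}\label{topoint}
Assume that every $f$-invariant element of $k(X)$ is constant.
Let $\xi\in\cX_k$ have an orbit contained in $U_k$ and dense in $\cX_k$.
Then every point $x\in\cX_k(K)$ lying over $\xi$, for any extension $K/k$,
has a dense orbit in $X_K$.
\end{lem}

\begin{proof}
Let $\varphi_1,\dots,\varphi_r\in\cO(\cX_k)$ be linearly independent over $k$.
Let $E\subset k(X)^r$ be the subspace spanned by the vectors $((f^n)^*\varphi_i)_i$, $n\geq0$.
Since $f^*E\subset E$, the entries of the reduced echelon basis of $E$ are invariant,
hence constant. As $E$ contains $(\varphi_i)_i$, it follows that $E=k(X)^r$.
So $\delta:=\det((f^{n_j})^*\varphi_i)_{i,j}$ is non-zero for some $n_1,\dots,n_r$.
By density, $\delta$ does not vanish at $f^n(\xi)$ for some $n$.
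Therefore no non-trivial $K$-linear combination of the $\varphi_i$ vanishes on the orbit of $x$.
\end{proof}

We call a closed subset $A\subset\cX$ {\it invariant} if $f(A\cap U)\subset A$.
A subvariety of $\cX_\kappa$ is {\it periodic} if its generic point
lies in $U_r$ and is fixed by $f^r$ for some $r\geq1$.

\begin{lem}\label{fixed}
Let $y\in U$ be a point with $f(y)=y$, and let $A$ be an invariant closed subset.
Then the schemes $f^{-1}(A)$ and $A$ coincide in a neighborhood of $y$.
\end{lem}

\begin{proof}
Let $I\subset\cO:=\cO_{\cX,y}$ be the ideal of $A$, and let $\fm$ be the maximal ideal.
We have $(f^*I)\cO\subset I$. The map $f^*\colon\cO\to\cO$ is flat and $(f^*\fm)\cO=\fm$.
So $\cO/((f^*I)\cO+\fm^j)$ and $\cO/(I+\fm^j)$ have the same length for all $j$.
By Krull's intersection theorem, $(f^*I)\cO=I$.
\end{proof}

We need two consequences of Hrushovski's twisted Lang--Weil estimate \cite{Hru}.

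\begin{thm}[{\cite[Proposition 4.1]{Xp}, \cite[Section 7]{Xr}; see also \cite{Fak}}]\label{twisted}
Let $g$ be a dominant rational self-map of a variety $V$ over an algebraically closed field $F$,
and let $V^\circ\subset V$ be a dense open subset.
Then there is a point of $V(F)$ whose orbit is well-defined and contained in $V^\circ$.
If $F=\overline{\bb{F}}_p$, it can be chosen periodic.
\end{thm}

\begin{lem}\label{invariants}
Let $Z\subset\cX_\kappa$ be a subvariety whose generic point is fixed by $f$.
Put $E:=\kappa(Z)$, and let $E^f$ be the subfield of $f$-invariant functions.
\begin{enumerate}
\item $E/E^f$ is separable. After replacing $f$ by any sufficiently divisible iterate,
$E^f$ is algebraically closed in $E$.
\item We have $\trdeg_\kappa E^f\leq\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sum c_i^pa_i=0$ be a shortest non-trivial relation over $E^p$ among given elements
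$a_i\in E^f$, normalized by $c_1=1$. Applying $f^*$ and subtracting, we see that $c_i\in E^f$.
So $E^p$ and $E^f$ are linearly disjoint over $(E^f)^p$, which is separability.
The algebraic closure $E'$ of $E^f$ in $E$ is finite over $E^f$,
so an iterate of $f$ acts trivially on it.
A function invariant under an iterate of $f$ is algebraic over $E^f$, so it lies in $E'$.
This proves (1).

(2) Let $T$ be a smooth variety with function field $E^f$.
By (1), there is a smooth morphism $Z^\circ\to T$ from a dense open subset $Z^\circ\subset Z\cap U$.
By Theorem \ref{twisted}, there is a closed point $z$, of some period $r$, with orbit in $Z^\circ$.
Near $(z,z)$, the diagonal and the graph of $f^r|_Z$ lie in the smooth scheme
$Z^\circ\times_TZ^\circ$ of dimension $2\dim Z-\dim T$.
So they meet in dimension at least $\dim T$. Hence $\dim T\leq\dim\Fix_r\leq\nu$.
\end{proof}

\section{Branches of invariant subsets along a periodic subvariety}\label{branches}
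In the first three subsections, we fix a subvariety $Z\subset\cX_\kappa$
whose generic point $\eta$ is fixed by $f$.
We assume that $E^f$ is algebraically closed in $E=\kappa(Z)$.
We shall find points of $Z$ at which {\it all} invariant subsets containing $Z$
behave as they do at $\eta$.

Let $F$ be an algebraic closure of $E^f$. By Lemma \ref{invariants}, $E\otimes_{E^f}F$ is a field.
It is the function field of a subvariety $V\subset Z_F$ which dominates $Z$,
and $f$ induces a dominant self-map of $V$.
Its field of invariant functions is $(E\otimes_{E^f}F)^f=F$.
Let $\Omega\supset F$ be an uncountable algebraically closed field.
A point of $V(\Omega)$ is {\it generic} if it lies over the generic point of $V$.

\subsection{Some lemmata on maps without invariant functions}

\begin{lem}\label{ergodic}
Let $\sim$ be a constructible equivalence relation, defined over $F$,
on the $\Omega$-points of a dense open subset of $V$.
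If $y\sim f(y)$ for generic $y$, then one class contains a dense open subset of $V$.
\end{lem}

\begin{proof}
By elimination of imaginaries for algebraically closed fields \cite[Section 3.2]{Marker},
the classes are the fibers of a constructible map to an affine space, defined over $F$.
On a dense open subset, the $p^j$-th powers of its coordinates are rational functions for some $j$.
They are invariant, hence constant.
\end{proof}

The following is a version of Cantat's theorem on invariant hypersurfaces \cite{Cantat}.

\begin{lem}\label{divisors}
Let $V_2\subset V_1\subset V$ be smooth dense open subsets such that $f\colon V_2\to V_1$ is \'etale.
Only finitely many reduced divisors $\Delta\subset V_1$ satisfy $f^{-1}(\Delta)=\Delta\cap V_2$.
\end{lem}

\begin{proof}
The data descend to a finitely generated field $F_0$ with algebraic closure $F$,
and we work over $F_0$. Suppose that the assertion fails.
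Taking unions of Galois conjugates, we see that the group of divisors $\Delta$ on $V_1$
with $f^*\Delta=\Delta|_{V_2}$ has infinite rank.
The class group of $V_1$ and the group $\cO(V_2)^\times/F_0^\times$ are finitely generated
\cite[Chapter 2, \S7]{Lang}.
Hence there are rational functions $\varphi_1,\varphi_2,\dots$ with linearly independent divisors
such that $f^*\varphi_i/\varphi_i\in F_0^\times$.
The monomials in the $\varphi_i$ are eigenvectors of $f^*$,
and they are linearly dependent because $V$ has finite dimension.
So two distinct monomials have the same eigenvalue.
Their ratio is a non-constant invariant function, a contradiction.
\end{proof}

\subsection{Jets along a periodic subvariety}
For a perfect $\kappa$-algebra $A$, let $\bb{W}(A)$ denote the ring of Witt vectors
if $R$ has characteristic zero, and $A$ itself otherwise.
Write the completion of $R$ as $\bb{W}(\kappa)[[v]]$, where $v$ is a finite list of variables.
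Put
$$\Lambda(A):=\bb{W}(A)[[v]],\qquad B(A):=\Lambda(A)[[u_1,\dots,u_N]],\qquad\fm:=(p,v,u).$$
Let $G(A)$ be the group of continuous $\Lambda(A)$-automorphisms of $B(A)$ preserving $\fm$.
For $m\geq1$, let $G_m(A)$ be its image in the automorphism group of $B_m(A):=B(A)/\fm^{m+1}$.

Expansion in Teichm\"uller representatives $[a]$ shows that
$B_m$ is represented by the perfection of an affine space.
An element of $G_m(A)$ is given by the images of the $u_i$ in $\fm/\fm^{m+1}$,
subject to the invertibility of the matrix of coefficients of $u_1,\dots,u_N$.
So $G_m$ is a perfect algebraic group.
The kernel of $G_m\to G_1$ is a successive extension of vector groups, so it is unipotent.

In this subsection, varieties and algebraic groups over $F$ are replaced by their perfections
(see \cite[\S1]{Serre}). This changes neither their topology nor their $\Omega$-points.
With this convention, a constructible map is a morphism on a dense open subset,
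and an orbit of $G_m$ with stabilizer $H$ is isomorphic to $G_m/H$.

For $y\in\cX_\kappa(A)$, there is a unique homomorphism of $R$-algebras
$$j_y\colon\cO(\cX)\longrightarrow B(A),\qquad j_y(x_i)=[x_i(y)]+u_i,$$
which lifts $y$. If $y$ factors through $U$, then $j_y$ extends to $\cO(U)$.
Since $f$ is \'etale, there is then a unique $c(y)\in G(A)$ with
\begin{equation}\label{cocycle}
j_y\circ f^*=c(y)\circ j_{f(y)}.
\end{equation}
These constructions are functorial in $A$.
So $y\mapsto j_y(\varphi)$, for $\varphi\in\cO(\cX)$, is a morphism $V\to B_m$,
and $c$ is a morphism $V\cap U_F\to G_m$.

By an {\it equivariant map} we mean a rational map $\beta\colon V\dashrightarrow G_m/H$,
for some $m\geq1$ and some closed subgroup $H\subset G_m$ over $F$, such that
$\beta(y)=c(y)\beta(f(y))$ for generic $y$.

\begin{lem}\label{regular}
There is a dense open subset $V^\circ\subset V\cap U_F$ such that every equivariant map
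is regular at every point of $V(F)$ whose orbit lies in $V^\circ$.
\end{lem}

\begin{proof}
For $m=1$, we argue as in the construction of Zimmer's algebraic hull \cite[Section 9.2]{Zimmer}.
Let $H_0\subset G_1$ be minimal among the closed subgroups for which there is an
equivariant map $\beta_0\colon V\dashrightarrow G_1/H_0$.
Let $\beta\colon V\dashrightarrow G_1/H$ be any equivariant map.
By Lemma \ref{ergodic}, $(\beta_0,\beta)$ sends a dense open subset into a single $G_1$-orbit.
This orbit is isomorphic to $G_1/H_1$ with $H_1\subset H_0$, and $H_1=H_0$ by minimality.
So $\beta$ is the composite of $\beta_0$ with a morphism $G_1/H_0\to G_1/H$.
Choose a smooth dense open subset $V_1$ on which $\beta_0$ is regular.
Then all equivariant maps with $m=1$ are regular on $V_1$.

Put $V_2:=V_1\cap f^{-1}(V_1)$. The morphism $f\colon V_2\to V_1$ is unramified between smooth
varieties of the same dimension, hence \'etale.
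Let $V^\circ$ be the complement in $V_2$ of the finitely many divisors of Lemma \ref{divisors}.

Now let $\beta\colon V\dashrightarrow G_m/H$ be equivariant, and let $H'$ be the image of $H$ in $G_1$.
The fibers of $G_m/H\to G_1/H'$ are homogeneous spaces of a unipotent group, so they are affine.
This morphism becomes a trivial bundle after the faithfully flat base change $G_m\to G_1/H'$,
so it is affine. The composite $V\dashrightarrow G_1/H'$ is regular on $V_1$.
Hence the set $D\subset V_1$ where $\beta$ is not regular is locally the polar locus of
finitely many functions, and so it is a divisor.
Regularity is \'etale local, so equivariance gives $f^{-1}(D)=D\cap V_2$.

Let $\Delta$ be the union of the components of $D$ whose generic points have their orbits in $V_2$.
Then $f^{-1}(\Delta)=\Delta\cap V_2$, so $\Delta\cap V^\circ=\emptyset$.
A point of $D$ whose orbit lies in $V_2$ belongs to $\Delta$. The assertion follows.
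\end{proof}

Shrink $V^\circ$ so that it maps into the smooth locus of $Z$.
We call a point of $V(F)$ {\it good} if its orbit lies in $V^\circ$,
and we also call its image in $Z$ good.
By Theorem \ref{twisted}, the good points are dense in $Z$.
By Lemma \ref{invariants}, their residue fields have transcendence degree at most $\nu$ over $\kappa$.

Put $B:=B(\Omega)$. For $y\in\cX_\kappa(\Omega)$, the map $j_y$ identifies $B$ with
the completed local ring of $\cX_{\Lambda(\Omega)}$ at $y$.
The local homomorphism $R\to\Lambda(\Omega)$ is formally smooth and $R$ is excellent,
so it is regular by Andr\'e's theorem \cite{Andre}.
Hence $j_y\colon\Spec B\to\cX$ is a regular morphism.
In particular, it is flat, and base change along it preserves reducedness and normality.
For a closed subset $A\subset\cX$, let $I_y(A)\subset B$ be the ideal of its pullback by $j_y$.
If $y$ is a smooth point of $Z$, then $B/I_y(Z)$ is regular of dimension $\dim Z$.

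\begin{lem}\label{transport}
Let $z\in V(F)$ be good and let $z'\in V(\Omega)$ be generic.
Put $P:=I_z(Z)$ and $P':=I_{z'}(Z)$.
Let $A_1,A_2\subset\cX$ be invariant closed subsets containing $Z$.
Then there is $g\in G(\Omega)$ such that $g(P')=P$ and
$$g(I_{z'}(A_i))B_P=I_z(A_i)B_P\qquad(i=1,2).$$
\end{lem}

\begin{proof}
Put $A_0:=Z$. Fix $m\geq1$. For $y\in V(\Omega)$, let $\mathbf{I}(y)$ be the triple of
the images of $I_y(A_0),I_y(A_1),I_y(A_2)$ in $B_m(\Omega)$.
By \eqref{cocycle} and Lemma \ref{fixed} at $\eta$, we have
$\mathbf{I}(y)=c(y)\mathbf{I}(f(y))$ for generic $y$.
The relation $\mathbf{I}(y)\in G_m(\Omega)\mathbf{I}(y')$ is constructible over $F$.
By Lemma \ref{ergodic}, there is $y_0\in V(F)$ whose class contains a dense open subset.
Let $H$ be the stabilizer of $\mathbf{I}(y_0)$.
The formula $\mathbf{I}(y)=\beta(y)\mathbf{I}(y_0)$ defines an equivariant map
$\beta\colon V\dashrightarrow G_m/H$. By Lemma \ref{regular}, it is regular at $z$.

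An ideal of $B_m(\Omega)$ is a constructible subgroup, hence closed. It follows that
$$\{(y,gH)\in V\times G_m/H : g\mathbf{I}(y_0)\supset\mathbf{I}(y)\}$$
is closed, the inclusion being understood termwise.
This set contains the generic point of the graph of $\beta$, so it contains $(z,\beta(z))$.
Since $\mathbf{I}(z')=\beta(z')\mathbf{I}(y_0)$, some $g\in G_m(\Omega)$ satisfies
$g\mathbf{I}(z')\supset\mathbf{I}(z)$.

As $m$ varies, the sets of such $g$ form an inverse sequence of non-empty constructible sets.
Its limit is non-empty, because an uncountable algebraically closed field is $\aleph_1$-saturated.
We obtain $g\in G(\Omega)$ with
$$g(I_{z'}(A_i))\supset I_z(A_i)\qquad(i=0,1,2).$$
The primes $P$ and $P'$ have the same height, so $g(P')=P$.
The map $\cO_{\cX,\eta}\to B_P$ induced by $j_z$ is flat, and the maximal ideal $\fm_\eta$
generates $PB_P$. So $B_P/(I_z(A_i)+P^j)B_P$ has the same length as $\cO_{A_i,\eta}/\fm_\eta^j$
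for all $j$. The same holds for $z'$ and $P'$.
Hence the above inclusions become equalities in $B_P$.
\end{proof}

\subsection{Branches at good points}

\begin{lem}\label{flat}
Let $Y\to\cX$ be a finite morphism with $Y$ normal.
Let $y\in Z(\Omega)$ be a smooth point over whose image $Y\times_\cX Z\to Z$ is flat.
Then the image in $\Spec B$ of every irreducible component of $Y\times_{\cX,j_y}\Spec B$
contains the prime $I_y(Z)$.
\end{lem}

\begin{proof}
This fiber product is normal, and finite over the complete local ring $B$.
So it is a disjoint union of local integral schemes.
The restriction of each of them to $\Spec B/I_y(Z)$ is non-empty, finite and flat, hence surjective.
\end{proof}

The flatness assumption always holds when $y$ lies over $\eta$.
For a given $Y$, it holds over a dense open subset of $Z$.

\begin{thm}\label{key}
Let $W$ and $Z^+$ be invariant closed subsets of $\cX$ containing $Z$,
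with normalizations $\rho\colon\wt W\to W$ and $\wt Z^+\to Z^+$.
Let $z\in Z$ be a good point over which $\wt Z^+\times_\cX Z\to Z$ is flat.
Let $w\in\rho^{-1}(z)$ be a specialization of a point of $\rho^{-1}(\eta)$.
Then every irreducible component $Y$ of $\rho^{-1}(Z^+)$ through $w$ satisfies $\rho(Y)\supset Z$.
\end{thm}

\begin{proof}
Lift $z$ to a good point of $V(F)$, again denoted by $z$.
Take $z',P,P'$ and $g$ as in Lemma \ref{transport}, with $A_1=W$ and $A_2=Z^+$.
The ideals $Q:=I_z(Z^+)$ and $Q':=I_{z'}(Z^+)$ are radical.
By Lemma \ref{flat} for $\wt Z^+$, their minimal primes are contained in $P$ and $P'$ respectively.
So they are determined by their localizations at these primes, and $g(Q')=Q$.

The scheme $\wt W\times_{\cX,j_z}\Spec B$ is the normalization of $\Spec B/I_z(W)$.
Choose a closed point of it over $w$. Its connected component is $\Spec D$,
where $D$ is the normalization of $B/\fq$ for a minimal prime $\fq$ of $I_z(W)$.
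The homomorphism $\cO_{\wt W,w}\to D$ is flat and local.
So every generization of $w$ lifts to $\Spec D$.

We first show that $\fq\subset P$. Let $\wt\eta\in\rho^{-1}(\eta)$ be a generization of $w$.
The fiber of $\Spec D$ over $\wt\eta$ is non-empty, and flat over the fiber of $\Spec B$ over $\eta$.
The latter is integral with generic point $P$.
So some prime of $D$ lies over $P$, and $\fq\subset P$.

By Lemma \ref{transport}, $\fq':=g^{-1}(\fq)$ is therefore a minimal prime of $I_{z'}(W)$.
Let $D'$ be the normalization of $B/\fq'$. Then $g$ induces an isomorphism $D'\cong D$.
The set $\Spec D'/Q'D'$ is open and closed in $\rho^{-1}(Z^+)\times_{\cX,j_{z'}}\Spec B$.
Apply Lemma \ref{flat} at $z'$ to the normalization of $\rho^{-1}(Z^+)$.
It shows that every irreducible component of $\Spec D'/Q'D'$ contains a point over $P'$.
Transporting by $g$, we find that every irreducible component of $\Spec D/QD$
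contains a point over $P$.

The generic point of $Y$ lifts to $\Spec D/QD$.
An irreducible component through this lift maps into $Y$,
because $Y$ is a component of $\rho^{-1}(Z^+)$.
Hence $Y$ contains a point over $\eta$.
\end{proof}

\subsection{Chains of periodic subvarieties}\label{chains}
By Theorem \ref{twisted}, there is a periodic closed point $o\in\cX_\kappa$.
Choose a chain of periodic subvarieties
$$\{o\}=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_\ell=\cX_\kappa$$
which cannot be refined. Replace $f$ by an iterate so that each $Z_i$ satisfies
the assumptions made on $Z$ at the beginning of this section.
Let $\eta_i$ be the generic point of $Z_i$.
Put $z_0:=o$. For $1\leq i\leq\ell$, choose a good point $z_i\in Z_i\setminus Z_{i-1}$.
For $i<\ell$, we also require that $\wt Z_{i+1}\times_\cX Z_i\to Z_i$ be flat over $z_i$.

\begin{thm}\label{criterion}
Let $S$ be a normal integral Noetherian scheme, and let $\psi\colon S\to\cX$ be a morphism.
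Assume that there are points $s_0,\dots,s_\ell$ and $\gamma_1,\dots,\gamma_\ell$ of $S$
satisfying the following conditions:
\begin{itemize}
\item[(a)] $\psi(s_i)=z_i$, $\psi(\gamma_i)\in Z_i$,
and $\gamma_i$ specializes to both $s_{i-1}$ and $s_i$;
\item[(b)] the primes $\fp\subset R$ with $\dim R/\fp=1$ which lie in the image of
$\Spec\cO_{S,s_\ell}$ are dense in $\Spec R$.
\end{itemize}
Then the image $\xi$ of the generic point of $S$ has an orbit contained in $U$ and dense in $\cX$.
\end{thm}

\begin{proof}
The point $\xi$ specializes to the fixed point $o$.
So all the $f^n(\xi)$ are defined and specialize to $o$.
Let $W$ be the closure of this orbit. It is invariant.
By Lemma \ref{fixed}, there is an open neighborhood $U'\subset U$ of $o$
on which $f^{-1}(W)=W$ and $f^{-1}(Z_i)=Z_i$ for all $i$.
In particular, $f\colon W\cap U'\to W$ is \'etale.
If $W$ were not normal at $\xi$, it would not be normal at any $f^n(\xi)$,
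which is impossible because these points are dense.
Since $S$ is normal, $\psi$ therefore lifts to a morphism $\wt\psi\colon S\to\wt W$,
where $\rho\colon\wt W\to W$ is the normalization.

We prove by induction on $i$ that $\wt\psi(s_i)$ is a specialization of a point of
$\rho^{-1}(\eta_i)$. This is clear for $i=0$. Assume it for some $i<\ell$.
Let $Y$ be an irreducible component of $\rho^{-1}(Z_{i+1})$ containing $\wt\psi(\gamma_{i+1})$.
It contains $\wt\psi(s_i)$ and $\wt\psi(s_{i+1})$.
Theorem \ref{key} and the condition $z_{i+1}\notin Z_i$ give
$$Z_i\subsetneq\rho(Y)\subset Z_{i+1}.$$
As the chain cannot be refined, it is enough to show that $\rho(Y)$ is periodic.

Consider the images under $\rho$ of the generic points of $\rho^{-1}(Z_{i+1})$,
and let $\Sigma$ be the finite set of those which specialize to $o$.
It contains the generic point $y$ of $\rho(Y)$.
The map $f$ lifts to an \'etale morphism $\rho^{-1}(U')\to\wt W$,
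under which the preimage of $\rho^{-1}(Z_{i+1})$ is $\rho^{-1}(Z_{i+1}\cap U')$.
Hence $f(\Sigma)\subset\Sigma$, and the orbit of $y$ falls into a cycle.
Let $A$ be the closure of this cycle. By Lemma \ref{fixed}, $f^{-1}(A)=A$ near $o$, so $y\in A$.
Since $f$ is \'etale, every component of $A$ has the same dimension as $\rho(Y)$.
So $y$ belongs to the cycle. This completes the induction.

Now let $\fp$ be a prime as in (b), and let $\gamma$ be a generization of $s_\ell$ over $\fp$.
Put $Z^+:=\cX\otimes_RR/\fp$. It is integral and invariant,
and $\cX_\kappa$ has codimension one in it.
Its normalization is the base change of $\cX$ to the normalization of $R/\fp$.
So $\wt Z^+\times_\cX\cX_\kappa$ is flat over $\cX_\kappa$.
Let $Y$ be a component of $\rho^{-1}(Z^+)$ containing $\wt\psi(\gamma)$.
Theorem \ref{key}, applied to $Z_\ell$ and $\wt\psi(s_\ell)$, gives $\rho(Y)\supset\cX_\kappa$.
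The inclusion is strict because $\psi(\gamma)\in\rho(Y)$. Hence $Z^+=\rho(Y)\subset W$.
Thus $W$ contains the fibers over a dense subset of $\Spec R$.
Since $\cX\to\Spec R$ is open, $W=\cX$.
\end{proof}

We now construct a relative curve through the points $z_i$.
Put $e:=\dim R$, and let $t_1,\dots,t_e$ be a regular system of parameters of $R$.

\begin{lem}\label{curve}
There exist
\begin{itemize}
\item a local ring $R_1$, essentially smooth over $R$, with maximal ideal $(t_1,\dots,t_e)$
and residue field $F_1$, such that $\trdeg_{\Frac R}\Frac R_1\leq\nu$, and $R_1=R$ if $\nu=0$;
\item an affine $R_1$-scheme $\cC$ of finite type with an $R$-morphism $\psi\colon\cC\to\cX$;
\item points $s_i$ and $\gamma_i$ of the special fiber of $\cC$
satisfying condition {\rm(a)} of Theorem \ref{criterion}, the $s_i$ being $F_1$-rational,
\end{itemize}
with the following properties. At each $s_i$, the scheme $\cC$ is regular,
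and $t_1,\dots,t_{e-1}$ are part of a regular system of parameters.
At $s_\ell$, it is smooth of relative dimension one over $R_1$.
\end{lem}

\begin{proof}
Let $F'$ be an algebraically closed field of transcendence degree $\nu$ over $\kappa$,
and lift each $z_i$ to a point of $Z_i(F')$.
Any two points of a variety lie on an irreducible curve.
So, for $1\leq i\leq\ell$, there is a smooth irreducible affine curve $C_i$ with a morphism to
$(Z_i)_{F'}$ and with two points over the lifts of $z_{i-1}$ and $z_i$.
Glue these curves end to end. We get a nodal affine curve $C\to\cX_{F'}$ with
points $s_0,\dots,s_\ell$, where $s_0$ and $s_\ell$ are smooth and the others are the nodes.
Let $\gamma_i$ be the generic point of $C_i$.
Embed $C$ as a closed subscheme of $\cX_{F'}\times\bb{A}^a$ over $\cX_{F'}$, with $a\geq1$.

These data descend to a finitely generated extension $F_1\subset F'$ of $\kappa$.
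As $\kappa$ is perfect, $F_1$ is a finite separable extension of a rational function field
$\kappa(\tau)$ in at most $\nu$ variables.
Localize $R[\tau]$ at the prime $(t_1,\dots,t_e)$, and let $R_1$ be the finite \'etale local
algebra over this ring with residue field $F_1$.

The scheme $\mathcal{Y}:=\cX_{R_1}\times\bb{A}^a$ is affine, and smooth of relative dimension
$n:=N+a$ over $R_1$. Let $J$ be the ideal of $C$ in $\mathcal{Y}$,
and let $\fm_i$ be the ideal of $s_i$. The space $\fm_i/\fm_i^2$ has dimension $n+e$.
The image of $J$ in it has dimension $n+e-2$ at a node and $n+e-1$ at $s_0$ and $s_\ell$,
and contains the independent elements $t_1,\dots,t_e$.
The map $J\to\bigoplus_iJ/\fm_iJ$ is surjective.
So we can choose $\varphi_1,\dots,\varphi_{n-1}\in J$ such that
$$\varphi_1,\dots,\varphi_{n-1},t_1,\dots,t_{e-1}$$
are independent in every $\fm_i/\fm_i^2$, and remain so together with $t_e$ when $i=\ell$.
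The subscheme $\cC\subset\mathcal{Y}$ defined by $\varphi_1,\dots,\varphi_{n-1}$
contains $C$ and has the required properties.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{pf1}
\begin{proof}[Proof of Theorem \ref{main1}]
(1) Take a model as in Lemma \ref{model} with $\dim R\geq1$,
and take $\cC$ as in Lemma \ref{curve}.
The regular locus of $\cC$ is open and contains the $s_i$, hence also the $\gamma_i$.
By (a), all these points lie in one connected component $S$ of the regular locus.
The scheme $S$ is regular and integral.

Since $S$ is flat over $R$ at $s_\ell$, every prime of $R$ lies in the image of
$\Spec\cO_{S,s_\ell}$. In a Noetherian local domain of positive dimension,
the primes with one-dimensional quotient are dense, since the punctured spectrum is Jacobson.
So condition (b) holds. By Theorem \ref{criterion}, the image $\xi$ of the generic point of $S$
has a dense orbit in $\cX$.
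As $S$ is smooth of relative dimension one over $R_1$ at $s_\ell$, we have
$$\trdeg_{\Frac R}\kappa(\xi)\leq\trdeg_{\Frac R}\Frac R_1+1\leq\nu+1.$$
Lemma \ref{descent} gives the required subvariety $Y$.

(2) If $f$ has a non-constant invariant rational function, then so does $f_K$.
Otherwise, choose a $k$-embedding $k(Y)\hookrightarrow K$,
which exists because $\dim Y\leq\trdeg_kK$ and $K$ is algebraically closed.
It defines a $K$-point over the generic point of $Y$.
By Lemma \ref{topoint}, this point has a dense orbit in $X_K$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{pf2}
Here we cut $\cC$ by one more equation, so that its generic fiber becomes finite
while its special fiber is unchanged.

\begin{proof}[Proof of Theorem \ref{main2}]
Take a model as in Lemma \ref{model} with $e=\dim R\geq2$,
and take $\cC$ as in Lemma \ref{curve}. Since $\nu=0$, we have $R_1=R$.
Choose $\varphi\in\cO(\cC)$ which vanishes at all the $s_i$
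and restricts to a local parameter of the special fiber at $s_\ell$.
Let $\cC'\subset\cC$ be the subscheme defined by
$$t_1-\varphi t_2=0.$$
It contains the special fiber of $\cC$.
At each $s_i$, the function $t_1-\varphi t_2$ is congruent to $t_1$
modulo the square of the maximal ideal.
Since $e\geq2$, Lemma \ref{curve} shows that $\cC'$ is regular at $s_i$.
As before, one connected component $S$ of the regular locus of $\cC'$
contains all the $s_i$ and $\gamma_i$.

The morphism $\varphi\colon\cC\to\bb{A}^1_R$ is \'etale at $s_\ell$.
So $S$ is \'etale at $s_\ell$ over the spectrum of
$R[T]/(t_1-Tt_2)=R[t_1/t_2]$.
Hence the function field of $S$ is a finite extension of $\Frac R$,
and $A:=\cO_{S,s_\ell}$ is a local domain containing $R$, with residue field $\kappa$.

Let $\fp'\subset A$ be a prime with $\dim A/\fp'=1$ and $t_2\notin\fp'$,
and put $\fp:=\fp'\cap R$. Since $R$ is universally catenary, the dimension formula gives
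$$1=\dim R/\fp+\trdeg_{\kappa(\fp)}\kappa(\fp').$$
As $t_2\notin\fp$, we get $\dim R/\fp=1$.
Such primes $\fp'$ are dense in $\Spec A$, so the primes $\fp$ are dense in $\Spec R$.
Thus condition (b) holds.

By Theorem \ref{criterion}, the image $\xi$ of the generic point of $S$ has a dense orbit in $\cX$.
Its residue field is finite over $\Frac R$.
By Lemma \ref{descent}, some point of $X(k)$ has a well-defined and Zariski dense orbit.
\end{proof}

\end{document}
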